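\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\MLkSC}{\mathrm{MLkSC}}
\newcommand{\MSSC}{\mathrm{MSSC}}
\newcommand{\optmlk}{\mathrm{OPT}_{\mathrm{MLk}}}
\newcommand{\optms}{\mathrm{OPT}_{\mathrm{MS}}}
\newcommand{\sclp}{\textnormal{SC-LP}}

\title{\Large \bf Sharp Trade-offs for Star Cover Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A star cover of a metric space $(F\cup C,d)$ assigns the clients $C$ to facilities in $F$. Its size is the number of facilities used, and its load is the largest total distance from a facility to its clients. Gamlath and Grinberg rounded a solution of the standard LP, of size $k$ and load $T$, in two ways: to size $(1+\eps)k$ and load $O(T/\eps^2)$, and to load $(2+\eps)T$ and size $O(k/\eps^2)$.

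We improve both results. We obtain load $2T$ with size $4k$. The factor $2$ is optimal for the LP, and it is optimal for all polynomial-time algorithms unless max-min degree arborescence has a constant-factor approximation. With size $(1+\eps)k$ we obtain load $6T/\eps$, and load $T/\eps$ once $\eps$ is below an absolute constant. The last bound equals the integrality gap exactly. Finally, the two guarantees cannot be combined: for some $\delta>0$, it is NP-hard to achieve load $(2+\delta)T$ together with size $(1+\delta)k$, even when an integral cover of size $k$ and load $T$ exists.
\end{abstract}

\section{Introduction}

In most facility location problems, connection costs are added over all clients. In star cover problems each facility bears the cost of its own clients, and no facility may bear too much. Two quantities then compete: the number of open facilities and the largest cost at one of them. This paper is about how well the two can be approximated together.

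Let $F$ be a finite set of facilities, $C$ a nonempty finite set of clients, and $d$ a metric on $F\cup C$. Distinct points may be collocated. A \emph{star} is a pair $(i,A)$ with $i\in F$ and $A\subseteq C$, and its \emph{load} is $\sum_{j\in A}d(i,j)$. A \emph{star cover} is a family of stars at distinct facilities whose client sets partition $C$. Its \emph{size} is the number of stars, and its load is the largest load of a star.

\begin{definition}[Minimum Load $k$-Star Cover, $\MLkSC$]
Given $(F\cup C,d)$ and an integer $k$, find a star cover of least load among those of size at most $k$. This load is denoted $\optmlk$.
\end{definition}

\begin{definition}[Minimum Size Star Cover, $\MSSC$]
Given $(F\cup C,d)$ and a bound $T$ that some star cover meets, find a star cover of least size among those of load at most $T$. This size is denoted $\optms$.
\end{definition}

Even et al.~\cite{EGK03} and Arkin et al.~\cite{AHL06} gave constant-factor bicriteria algorithms for $F=C$. There, an overloaded star can be split by opening some of its own clients. For general $F$ this is not possible, and the first guarantees are due to Gamlath and Grinberg~\cite{GG19}. For $\MLkSC$ they obtain size $(1+\eps)k$ and load $O(\optmlk/\eps^2)$. For $\MSSC$ they obtain load $(2+\eps)T$ and size $O(\optms/\eps^2)$. Both algorithms round the standard LP relaxation. They also show that such a rounding must lose a factor $\Omega(1/\eps)$ in the load in the first case, and a factor arbitrarily close to $2$ in the second.

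We close both gaps. For $\MLkSC$ and small $\eps$, we determine the loss exactly.

\begin{theorem}\label{t:load}
There are a constant $\eps_0>0$ and a polynomial-time algorithm with the following guarantee. Given an instance of $\MLkSC$ and $\eps\in(0,3]$, it returns a star cover of size at most $(1+\eps)k$ and load at most $6T^*/\eps$. If $\eps\le\eps_0$, the load is at most $T^*/\eps$. Here $T^*\le\optmlk$ is the lower bound given by the standard LP.
\end{theorem}

The bound $T^*/\eps$ cannot be replaced by any smaller multiple of $T^*$ (Proposition~\ref{p:gap}). For $\MSSC$, we remove $\eps$ from both the load and the size.

\begin{theorem}\label{t:size}
There is a polynomial-time algorithm that, given an instance of $\MSSC$, returns a star cover of load at most $2T$ and size at most $4\,\optms$.
\end{theorem}

The natural common strengthening of the two theorems would be load $(2+\eps)T$ with size $(1+\eps)k$. It is false unless $\mathrm P=\mathrm{NP}$.

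\begin{theorem}\label{t:np}
There is a constant $\delta>0$ for which it is NP-hard to distinguish the following cases, given $(F\cup C,d)$, $k$ and $T$:
\begin{enumerate}
\item some star cover has size at most $k$ and load at most $T$;
\item every star cover of load at most $(2+\delta)T$ has size more than $(1+\delta)k$.
\end{enumerate}
In particular, $\MLkSC$ is NP-hard to approximate within $2+\delta$.
\end{theorem}

So the size in Theorem~\ref{t:size} must lose a constant factor. Our last theorem concerns the load. In \emph{max-min degree arborescence} (MMDA)~\cite{BCG09}, the input is a digraph with disjoint sets of sources and sinks. One seeks vertex-disjoint arborescences, one rooted at each source, that maximize the least out-degree of a non-sink vertex in them.

\begin{theorem}\label{t:mmda}
Let $\eps\in(0,1)$. Suppose that a polynomial-time algorithm finds a star cover of load at most $(2-\eps)T$, of any size, whenever a cover of load at most $T$ exists. Then MMDA has a polynomial-time $(1/\eps)$-approximation.
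\end{theorem}

A recent preprint~\cite[Corollary~19]{Bar26} gives a conditional lower bound that excludes even polylogarithmic approximations for MMDA in polynomial time. Granting that bound, the load $2T$ in Theorem~\ref{t:size} is optimal. None of our proofs uses the preprint.

Some constants remain undetermined. The exact bound in Theorem~\ref{t:load} is proved only for very small $\eps$, and it is optimal only relative to the standard LP. At load $2T$, the size factor that this LP must lose lies between $3/2$ and $4$.

Section~\ref{s:tech} states the LP and our two rounding theorems, which are proved in Sections~\ref{s:exact} and~\ref{s:all}. The lower bounds are in Appendix~\ref{s:hard}.

\subsubsection*{Other Related Work}

Ahmadian et al.~\cite{ABF18} studied $\MLkSC$ with no extra stars. They gave a PTAS for line metrics and a quasi-PTAS for tree metrics. For general metrics, Herold et al.~\cite{HKS25} list an $O(k)$-approximation and APX-hardness as the best published bounds.

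Without a limit on the size, minimizing the load is the metric case of makespan minimization on unrelated machines. That problem has a $2$-approximation~\cite{LST90,ST93}. Bamas et al.~\cite{BLM24} showed that a better factor would give a constant-factor approximation for the Santa Claus problem, which includes MMDA. Theorem~\ref{t:mmda} follows the same idea, and its point is that the reduction can be made metric.

\section{Our Results and Techniques}\label{s:tech}

Write $d_{ij}=d(i,j)$. We use the polytope $\sclp(T,k)$ of~\cite{GG19}, in which $y_i$ is the opening of facility $i$ and $x_{ij}$ is the assignment of client $j$ to $i$:
\begin{align*}
\textstyle\sum_{j\in C}d_{ij}x_{ij}&\le Ty_i &&\forall i\in F,\\
\textstyle\sum_{i\in F}y_i&\le k,\\
\textstyle\sum_{i\in F}x_{ij}&=1 &&\forall j\in C,\\
0\le x_{ij}\le y_i&\le 1 &&\forall i\in F,\ j\in C,\\
x_{ij}&=0 &&\text{whenever } d_{ij}>T.
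\end{align*}
A star cover is \emph{$(\alpha,\beta)$-approximate} if its load is at most $\alpha T$ and its size is at most $\beta k$.

\begin{theorem}\label{t:exact}
There is a constant $\alpha_0$ such that, for every $\alpha\ge\alpha_0$, any point of $\sclp(T,k)$ can be rounded in polynomial time to an $(\alpha,1+1/\alpha)$-approximate star cover.
\end{theorem}

\begin{theorem}\label{t:all}
For every $\alpha\ge2$, any point of $\sclp(T,k)$ can be rounded in polynomial time to an $(\alpha,1+6/\alpha)$-approximate star cover.
\end{theorem}

Both algorithms are deterministic, and $\alpha$ may be a rational given in the input. The next proposition, with $p$ close to $\alpha$, shows that neither factor in Theorem~\ref{t:exact} can be lowered.

\begin{proposition}\label{p:gap}
For every rational $p\ge1$, there is an instance with $\sclp(T,k)$ nonempty and $T>0$ in which every star cover of load less than $pT$ has size at least $(1+1/p)k$.
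\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t:load} and~\ref{t:size}]
For $\MLkSC$, scale the distances to integers. By binary search, find the least integer $T^*\ge 0$ for which $\sclp(T^*,k)$ is nonempty. Then $T^*\le\optmlk$. If $\eps\le\eps_0:=1/\alpha_0$, apply Theorem~\ref{t:exact} with $\alpha=1/\eps$. Otherwise apply Theorem~\ref{t:all} with $\alpha=6/\eps$.

For $\MSSC$, find the least integer $k$ for which $\sclp(T,k)$ is nonempty. Then $k\le\optms$. Apply Theorem~\ref{t:all} with $\alpha=2$.
\end{proof}

If $T=0$, every location containing a client has total opening at least $1$, and one star per location proves both rounding theorems. From now on we scale so that $T=1$, and we fix $(x,y)\in\sclp(1,k)$. Put
\[
Y:=\sum_i y_i,\qquad W:=\sum_{i,j}d_{ij}x_{ij}.
\]
The load constraints give $W\le Y\le k$. Our two algorithms open at most $Y+W/\alpha$ and $Y+6W/\alpha$ stars, respectively. They use the following known results.

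\begin{lemma}[Shmoys and Tardos~\cite{ST93}]\label{l:st}
Let $z$ be a fractional assignment of jobs $j$ to machines $i$, with sizes $p_{ij}\ge0$. In polynomial time one can find an integral assignment that uses only pairs with $z_{ij}>0$, has total size at most $\sum_{i,j}p_{ij}z_{ij}$, and gives each machine $i$ a load of at most $\sum_jp_{ij}z_{ij}+\max\{p_{ij}:z_{ij}>0\}$.
\end{lemma}

\begin{lemma}[Jain et al.~\cite{JMM03}]\label{l:jms}
For every $\lambda>0$, one can find in polynomial time a nonempty $S\subseteq F$ with $\lambda|S|+\sum_jd(j,S)\le\lambda Y+2W$.
\end{lemma}

Lemma~\ref{l:jms} is the $(1,2)$ bifactor guarantee of the greedy algorithm for uncapacitated facility location with opening cost $\lambda$. That algorithm pays for its solution with budgets $b_j$ satisfying $\sum_j(b_j-2d_{ij})^+\le\lambda$ for every $i$. Hence $\sum_jb_j=\sum_{i,j}b_jx_{ij}\le2W+\lambda Y$.

For Theorem~\ref{t:exact}, we first partition the facilities into cells of opening at least $9/10$ and build a cover of constant load. The difficulty lies in the cells of opening below $1$, which cannot pay for their star. We greedily merge stars in groups of two or three. A merged group has opening to spare. The remaining stars are so far apart that the LP spends about $\alpha$ in connection cost for each unit of opening they lack. To replace ``about $\alpha$'' by $\alpha$, we charge every error term to a part of $W$ that the main estimate does not use in full.

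For Theorem~\ref{t:all}, we reverse the order of~\cite{GG19} and apply makespan rounding \emph{first}, with all facilities open. This gives each client a fallback facility. We then reduce the number of stars with no further loss in load. Like Arkin et al.~\cite{AHL06}, we split the clusters of a median solution into pieces. Each piece is served from the fallback of one of its clients. A facility that is opened takes all unserved clients that have it as their fallback, so it is never needed twice.

\section{$(\alpha,1+1/\alpha)$-approximation for large $\alpha$}\label{s:exact}

We prove Theorem~\ref{t:exact} with $\alpha_0=10^8$. The constants are not optimized. Stars with no clients are kept and counted, which can only increase the size.

\subsection{Filtering and clustering}

We use a variant of the filtering and clustering of~\cite{LV92,CGT02}. It keeps a middle slice of each client's assignment, where the usual filtering keeps the nearest part.

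For a client $j$, lay out the values $x_{ij}$ as consecutive subintervals of $[0,1]$, in nondecreasing order of $d_{ij}$. Let $x'_{ij}$ be the length of the part of $i$'s interval that lies in $[9/10,19/20]$. Let $m_j$ and $q_j$ be the least and the greatest $d_{ij}$ with $x'_{ij}>0$. Then $m_j\le q_j\le1$, and
\begin{equation}\label{e:quant}
\sum_ix'_{ij}=\frac1{20},\qquad
\sum_{i:\,d_{ij}\le m_j}x_{ij}\ge\frac9{10},\qquad
\sum_{i:\,d_{ij}\ge q_j}x_{ij}\ge\frac1{20}.
\end{equation}

Scan the clients in nondecreasing order of $m_j$. Make $j$ a \emph{center} if every earlier center is at distance more than $2m_j$ from it. Every client $j$ then has a center within distance $2m_j$, and distinct centers satisfy $d(u,v)>2\max(m_u,m_v)$.

Put each facility in the \emph{cell} $F_v$ of a nearest center $v$, and let $Y_v:=\sum_{i\in F_v}y_i$. Every facility within distance $m_v$ of $v$ lies in $F_v$, so $Y_v\ge9/10$ by~\eqref{e:quant}. Call $v$ \emph{small} if $Y_v<2$, and \emph{large} otherwise.

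\begin{lemma}\label{l:base}
One can find in polynomial time a star cover with the following properties.
\begin{enumerate}
\item The cell of a small center $v$ contains exactly one open facility $f_v$. The cell of a large center $v$ contains at most $Y_v/2$ open facilities.
\item For a client $j$ served by $h\in F_v$, put $e_j:=d(j,v)+d(v,h)$. Then $e_j\le7q_j$, and the values $e_j$ in any one star sum to at most $K:=707$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort each cell $F_v$ by distance from $v$ and cut it into consecutive blocks. The cell of a small center is a single block. In the cell of a large center, end a block as soon as its opening reaches $2$, and append any remainder to the last block. Every block has opening less than $5$. Opening the first facility of every block gives the first property.

Let $h$ be the first facility of a block in $F_v$, and put $p_{hj}:=d(j,v)+d(v,h)$. Suppose that $i$ is in this block and $x'_{ij}>0$. Since $v$ is a nearest center to $i$, we have $d(i,v)\le d_{ij}+2m_j\le3d_{ij}$. Therefore
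\[
p_{hj}\le d_{ij}+2d(i,v)\le7d_{ij}\le7q_j\le7.
\]
Let $z_{hj}$ be the sum of $20x'_{ij}$ over the block of $h$. Then $z$ assigns every client fully. The load constraints of the block give $\sum_jp_{hj}z_{hj}\le20\cdot7\cdot5=700$. Now apply Lemma~\ref{l:st}.
\end{proof}

This cover has load at most $K\le\alpha$. If there is only one center, its size is at most $\max(1,Y/2)\le Y$, and we are done. So assume that there are at least two centers, and let $\Delta_v>0$ be the distance from $v$ to the nearest other center. For distinct centers $u,v$ and $i\in F_u$, we have $d(i,u)\le d(i,v)$, and so
\begin{equation}\label{e:vor}
d(i,v)\ge d(u,v)/2\ge\Delta_v/2.
\end{equation}

For a small center $v$, let $A_v$ be the set of clients that Lemma~\ref{l:base} assigns to $f_v$. Put
\[
n_v:=|A_v|,\qquad L_v:=\sum_{j\in A_v}e_j\le K.
\]

\subsection{Merging stars}

For each small center $v$, fix a partition of $A_v$ into two halves, of sizes $\lceil n_v/2\rceil$ and $\lfloor n_v/2\rfloor$. Initially no center is marked. Perform the following operations on distinct unmarked small centers, for as long as one of them keeps all loads at most $\alpha$.
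\begin{enumerate}
\item[(M1)] Move $A_v$ to $f_u$, close $f_v$, and mark $u$ and $v$.
\item[(M2)] Move one half of $A_v$ to $f_u$ and the other to $f_{u'}$, close $f_v$, and mark $u$, $u'$ and $v$.
\end{enumerate}
Output the resulting cover. The algorithm runs in polynomial time and the load is at most $\alpha$. It remains to bound the size.

Call a center \emph{poor} if it is small and unmarked at the end, and \emph{rich} otherwise. The star of a poor center is still $(f_v,A_v)$.

Let $u\ne v$ be poor, and let $B\subseteq A_v$ with $|B|\le n_u$. Since $n_u\,d(u,f_u)\le L_u$, moving $B$ to $f_u$ would give $f_u$ a load of at most
\begin{equation}\label{e:move}
L_u+\sum_{j\in B}\bigl(d(j,v)+d(v,u)+d(u,f_u)\bigr)\le2L_u+L_v+|B|\,d(u,v).
\end{equation}
Operation (M1) cannot move the smaller of the two stars into the larger. Hence all distinct poor centers satisfy
\begin{equation}\label{e:sep}
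\min(n_u,n_v)\,d(u,v)>\alpha-2L_u-2L_v\ge3\alpha/4.
\end{equation}

\begin{definition}
A poor center $v$ is \emph{isolated} if $n_v\Delta_v>\alpha/3$. The set of isolated centers is $I$.
\end{definition}

\begin{lemma}\label{l:rich}
The output has size at most $|I|+\frac{19}{20}\sum_{v\notin I}Y_v$.
\end{lemma}

\begin{proof}
Operation (M1) leaves one star in cells of total opening at least $1.8$. Operation (M2) leaves two stars in cells of total opening at least $2.7$. A large center $v$ has at most $Y_v/2$ stars. So the cells of rich centers contain at most $\frac34\sum_{w\text{ rich}}Y_w$ stars in total.

Let $v$ be poor but not isolated, and let $w(v)$ be a nearest other center. By~\eqref{e:sep}, $w(v)$ is rich. If $w(v)=w(v')$ for two such centers, then
\[
\min(n_v,n_{v'})\,d(v,v')\le n_v\Delta_v+n_{v'}\Delta_{v'}\le2\alpha/3,
\]
contrary to~\eqref{e:sep}. Thus $w$ is injective. Every cell has opening at least $9/10$, so the star of $v$ is paid for by $1\le\frac{19}{20}Y_v+\frac15Y_{w(v)}$. The lemma follows because $\frac34+\frac15=\frac{19}{20}$.
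\end{proof}

\subsection{Partners and cores}

Inequality~\eqref{e:sep} falls short of $\alpha$ by an additive constant. This matters only for pairs of stars that were close to being merged, which we now single out.

\begin{definition}
Let $v\in I$. A center $u\in I\setminus\{v\}$ is a \emph{partner} of $v$ if $n_v\,d(u,v)\le3\alpha/2$ and $x_{ij}>0$ for some $i\in F_u$ and $j\in A_v$.
\end{definition}

The relation need not be symmetric.

\begin{lemma}\label{l:partner}
Every $v\in I$ has at most one partner.
\end{lemma}

\begin{proof}
Let $u$ be a partner of $v$, witnessed by $i$ and $j$. By~\eqref{e:vor}, $d(u,v)\le2(d_{ij}+e_j)\le16$. By~\eqref{e:sep}, $n_v\le2n_u$, so each half of $A_v$ has at most $n_u$ clients. By~\eqref{e:move}, moving either half to $f_u$ gives it a load of at most
\[
3K+\frac{n_v+1}2\,d(u,v)\le3K+\frac{3\alpha}4+8\le\alpha.
\]
With two partners, operation (M2) would still apply.
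\end{proof}

Let $\eta:=1/2800$.

\begin{definition}
The \emph{core} $G_v$ of $v\in I$ consists of the clients $j\in A_v$ such that
\begin{enumerate}
\item $e_j\le\Delta_v/100$, and
\item $\sum_{i\in F_u}x_{ij}\le\eta$, if $v$ has a partner $u$.
\end{enumerate}
A pair $(i,j)$ is \emph{critical} if $j\in G_v$ and $i\in F_u$ for some $v\in I$ with partner $u$.
\end{definition}

By~\eqref{e:vor} and the first condition,
\begin{equation}\label{e:far}
d_{ij}\ge0.49\,\Delta_v\qquad\text{whenever } i\notin F_v,\ j\in A_v,\ e_j\le\Delta_v/100.
\end{equation}

Write $W=W_0+W_1$, where $W_1$ is the sum of $d_{ij}x_{ij}$ over the critical pairs. For $v\in I$, let $s_v$ be the sum of $d_{ij}x_{ij}$ over the non-critical pairs with $j\in A_v$. The sets $A_v$ are disjoint, so $\sum_{v\in I}s_v\le W_0$. Finally, put
\[
g_v:=|G_v|,\qquad R_v:=(n_v-g_v)\Delta_v.
\]

\begin{lemma}\label{l:core}
Every $v\in I$ satisfies $L_v\le280\,s_v$, $R_v\le34000\,s_v$ and $g_v\ge0.99\,n_v>0$.
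\end{lemma}

\begin{proof}
Each client $j$ has at most $\eta\le1/40$ of its assignment on critical pairs. By~\eqref{e:quant}, its non-critical pairs therefore cost at least $q_j/40\ge e_j/280$. Summing over $A_v$ gives the first bound.

The clients that violate the first condition of the core contribute at most $100L_v$ to $R_v$. Now let $j$ satisfy the first condition and violate the second, and let $u$ be the partner of $v$. By~\eqref{e:far},
\[
\sum_{i\in F_u}d_{ij}x_{ij}\ge0.49\,\eta\Delta_v\ge\Delta_v/6000.
\]
Sum the left side over all such $j$. The sum is at most $Y_u<2$ by the load constraints. It is also at most $s_v$, because these clients are outside the core. Thus
\[
R_v\le100L_v+6000\min(2,s_v)\le\min(10^5,\ 34000\,s_v).
\]
Since $n_v\Delta_v>\alpha/3$, we get $1-g_v/n_v=R_v/(n_v\Delta_v)\le3\cdot10^5/\alpha\le0.01$.
\end{proof}

\subsection{Paying for the isolated stars}

We spread the unit cost of each isolated star over the facilities that fractionally serve its core. For $i\in F$ and $v\in I$, define
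\[
c_{iv}:=\frac1{g_v}\sum_{j\in G_v}x_{ij},\qquad
\ell_{iv}:=\sum_{j\in G_v}d_{ij}x_{ij},\qquad
\phi_i:=\sum_{v\in I:\ i\notin F_v}c_{iv}.
\]
Then $\sum_ic_{iv}=1$ and $c_{iv}\le y_i$. The quantity $\phi_i$ is the charge that $i$ receives from other cells.

If $i\notin F_v$, then~\eqref{e:far} and Lemma~\ref{l:core} give
\[
\ell_{iv}\ge0.49\,\Delta_vg_vc_{iv}\ge0.49\cdot0.33\,\alpha c_{iv}\ge\alpha c_{iv}/7.
\]
Also $\sum_v\ell_{iv}\le y_i$ by the load constraint of $i$. Hence
\begin{equation}\label{e:phi}
\phi_i\le\frac{7y_i}\alpha\quad\text{for all } i\in F,\qquad
\sum_{i\in F_u}\phi_i\le\frac{14}\alpha\quad\text{for all } u\in I.
\end{equation}

This crude bound is enough unless $i$ is also heavily charged by its own cell. Call $i$ \emph{tight} if $i\in F_u$ for some $u\in I$ and $c_{iu}>y_i/2$.

\begin{lemma}\label{l:tight}
$\sum_{i\text{ tight}}\phi_i\le W/\alpha$.
\end{lemma}

\begin{proof}
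We first show that a tight facility is close to its center. For tight $i\in F_u$, put
\[
H_i:=\sum_{j\in G_u}x_{ij}(d_{ij}+e_j),\qquad\rho_i:=\frac{4H_i}{\alpha y_i}.
\]
We have $H_i\le(1+K)y_i$, so $\rho_i\le0.01$. The pairs appearing in $H_i$ are not critical, so
\begin{equation}\label{e:H}
\sum_{i\text{ tight}}H_i\le\sum_{u\in I}(s_u+L_u)\le281\,W_0.
\end{equation}
Since $d(i,u)\le d_{ij}+e_j$ for $j\in G_u$, we also have $H_i\ge g_uc_{iu}\,d(i,u)\ge g_uy_i\,d(i,u)/2$.

Let $v\in I\setminus\{u\}$. By~\eqref{e:sep} and Lemma~\ref{l:core}, $g_u\,d(u,v)\ge\alpha/2$. It follows that $d(i,u)\le\rho_i\,d(u,v)$. The triangle inequality now gives
\begin{equation}\label{e:tri}
(1-\rho_i)\,d(u,v)\le d_{ij}+e_j\qquad\text{for all } j\in G_v.
\end{equation}
We bound $\alpha c_{iv}$ for each such pair $(i,v)$ with $c_{iv}>0$, in two cases.

\medskip\noindent\emph{Case 1: $u$ is not the partner of $v$.}
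As $c_{iv}>0$, we must have $n_v\,d(u,v)>3\alpha/2$. For $j\in G_v$ we have $e_j\le d(u,v)/100$, so~\eqref{e:tri} gives $d_{ij}\ge0.98\,d(u,v)$. Therefore
\[
\ell_{iv}\ge0.98\,d(u,v)\,g_vc_{iv}\ge0.98\cdot0.99\cdot\tfrac32\,\alpha c_{iv}\ge\tfrac43\,\alpha c_{iv}.
\]
Only non-critical pairs appear in these $\ell_{iv}$. So the sum of $\alpha c_{iv}$ over Case~1 is at most $\frac34W_0$.

\medskip\noindent\emph{Case 2: $u$ is the partner of $v$.}
Now $d(u,v)\le3\alpha/(2n_v)\le4.5\,\Delta_v$. Put $M_v:=2L_v+4.5R_v$, so that $M_v\le160000\,s_v$ by Lemma~\ref{l:core}. By~\eqref{e:sep},
\[
g_v\,d(u,v)\ge n_v\,d(u,v)-4.5R_v\ge\alpha-2L_u-M_v.
\]
Hence $(1-\rho_i)g_v\,d(u,v)\ge\alpha-\alpha\rho_i-2L_u-M_v$. Multiplying~\eqref{e:tri} by $x_{ij}$ and summing over $j\in G_v$, we obtain
\[
\alpha c_{iv}\le\ell_{iv}+\sum_{j\in G_v}x_{ij}e_j+c_{iv}\,(\alpha\rho_i+2L_u+M_v).
\]
Sum this over Case~2. The terms $\ell_{iv}$ total at most $W_1$. By the second condition of the core, the middle terms total at most $\eta\sum_{v\in I}L_v\le W_0/10$. For the last terms we use~\eqref{e:phi}, \eqref{e:H} and Lemma~\ref{l:partner}:
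\begin{align*}
\sum c_{iv}\,\alpha\rho_i&\le\sum_{i\text{ tight}}\phi_i\,\frac{4H_i}{y_i}\le\frac{28\cdot281}\alpha\,W_0,\\
\sum c_{iv}\,2L_u&\le\frac{14}\alpha\sum_{u\in I}2L_u\le\frac{14\cdot560}\alpha\,W_0,\\
\sum c_{iv}\,M_v&\le\frac{14}\alpha\sum_{v\in I}M_v\le\frac{14\cdot160000}\alpha\,W_0.
\end{align*}
These add up to at most $3\cdot10^6\,W_0/\alpha\le0.03\,W_0$.

\medskip
Together, the two cases give $\alpha\sum_{i\text{ tight}}\phi_i\le W_1+(0.75+0.1+0.03)W_0\le W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
The charges $c_{iv}$ sum to $|I|$. By~\eqref{e:phi}, a facility in the cell of a center outside $I$ receives at most $y_i/20$. A facility in the cell of an isolated center receives at most $y_i/2+y_i/20\le y_i$ if it is not tight, and at most $y_i+\phi_i$ if it is tight. Lemma~\ref{l:tight} therefore gives
\[
|I|\le\frac1{20}\sum_{v\notin I}Y_v+\sum_{v\in I}Y_v+\frac W\alpha.
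\]
By Lemma~\ref{l:rich}, the output has size at most $Y+W/\alpha\le(1+1/\alpha)k$.
\end{proof}

\section{$(\alpha,1+6/\alpha)$-approximation for every $\alpha\ge2$}\label{s:all}

\subsection{Consolidating an assignment}

The following lemma reduces the number of stars while keeping the load bound. It makes no use of the LP.

\begin{lemma}\label{l:cons}
Let $U>0$, and let $\tau\colon C\to F$ be an assignment in which every facility has load at most $U$. Let $S\subseteq F$ be nonempty. Put $t_j:=d(j,\tau(j))$ and $a_j:=d(j,S)$. In polynomial time one can find a star cover of load at most $U$ and size at most
\[
|S|+\frac2U\sum_{j\in C}(a_j+t_j).
\]
\end{lemma}

\begin{proof}
Partition $C$ into clusters $C_s$, $s\in S$, by sending each client to a nearest point of $S$. Order each cluster by nondecreasing $a_j+t_j$. Process the clusters one at a time. While $C_s$ has an unserved client, create a star as follows.
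\begin{enumerate}
\item Let the \emph{leader} $g$ be the first unserved client of $C_s$. Open $i:=\tau(g)$.
\item Assign to $i$ every unserved client $j$ with $\tau(j)=i$, whichever cluster it lies in.
\item Go through the unserved clients of $C_s$ in order, and assign each to $i$. Stop just before the first one that would raise the load of $i$ above $U$.
\end{enumerate}
After step~2, the load of $i$ is at most $U$ and no unserved client has $\tau(j)=i$. So $i$ is never opened again, and the result is a star cover of load at most $U$.

Any client $j$ considered in step~3 comes after $g$ in $C_s$. Hence
\begin{equation}\label{e:lead}
d(i,j)\le t_g+a_g+a_j\le2a_j+t_j.
\end{equation}
A client assigned in step~2 has $d(i,j)=t_j\le2a_j+t_j$ as well.

Call a star \emph{full} if step~3 stopped because some client $g'$ did not fit. That client is the leader of the next star. A star that is not full exhausts its cluster, so there are at most $|S|$ such stars. For a full star $(i,A)$ with leader $g$, inequality~\eqref{e:lead} gives
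\[
U<t_g+\sum_{j\in A\setminus\{g\}}(2a_j+t_j)+(2a_{g'}+t_{g'}).
\]
Sum this over all full stars. A client that is not a leader contributes at most $2a_j+t_j$. A leader contributes at most $t_j$ through its own star and at most $2a_j+t_j$ through the preceding one. So there are at most $\frac2U\sum_j(a_j+t_j)$ full stars.
\end{proof}

\subsection{Choosing the assignment and the clusters}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Apply Lemma~\ref{l:st} to $x$ with sizes $d_{ij}$. Every fractional load is at most $1$, and so is every distance in the support of $x$. We obtain an assignment $\tau$ with loads at most $2\le\alpha$ and $\sum_jt_j\le W$.

Apply Lemma~\ref{l:jms} with $\lambda=\alpha/2$. We obtain a set $S$ with
\[
|S|+\frac2\alpha\sum_ja_j\le Y+\frac{4W}\alpha.
\]
Lemma~\ref{l:cons} with $U=\alpha$ now gives a cover of load at most $\alpha$ and size at most $Y+6W/\alpha\le(1+6/\alpha)k$.
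\end{proof}

\appendix
\section{Hard instances}\label{s:hard}

All instances in this appendix have $T=1$.

\subsection{The integrality gap}

The instance is a symmetric version of the one in~\cite{GG19}.

\begin{proof}[Proof of Proposition~\ref{p:gap}]
Fix an integer $n\ge p$. A \emph{group} consists of two facilities at distance $p/n$, each collocated with $n$ clients. Take $N$ groups, with distance $p$ between points of different groups. Choose $N$ so that $k:=2Np/(p+1)$ is an integer.

Open every facility to the extent $p/(p+1)$. Assign $p/(p+1)$ of each client to its own facility, and $1/(p+1)$ to the other facility of its group. Each facility has fractional load $n\cdot\frac pn\cdot\frac1{p+1}=\frac p{p+1}$. So this is a point of $\sclp(1,k)$.

In a cover of load less than $p$, no client leaves its group. Closing a facility would then put load $p$ on the other facility of the group. Hence all $2N=(1+1/p)k$ facilities are open.
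\end{proof}

\subsection{Load $2+\delta$ with size $(1+\delta)k$}

We start from bounded-degree label cover. The following statement is a consequence of the PCP theorem and parallel repetition~\cite{ALM98,Raz98}; see~\cite{Fei98}. There are constants $B$ and $b$ for which this problem is NP-hard. The input is a graph with $q$ edges and maximum degree at most $B$, where each edge has a nonempty set of allowed label pairs in $\{1,\dots,b\}^2$. One must distinguish instances in which some labeling of the vertices satisfies every edge from instances in which no labeling satisfies more than $q/8$ edges.

We first pass to set packing, using a conflict structure in the style of~\cite{FGL96}.

\begin{lemma}\label{l:pack}
There is a constant $m\ge3$ for which the following is NP-hard. The input is an integer $q$ and a family of between $q$ and $b^2q$ sets of size $m$, with every element in at most three sets. One must distinguish two cases:
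\begin{enumerate}
\item some $q$ sets are pairwise disjoint;
\item every subfamily that covers each element at most twice has at most $q/2$ sets.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{option} is an edge together with an allowed label pair. Two options \emph{conflict} if they give different labels to a common vertex. Create an element for each triple of pairwise conflicting options. The set of an option consists of the triples that contain it. It has at most $m:=(2Bb^2)^2$ elements, and we pad it to size $m$ with private elements.

A labeling that satisfies every edge selects $q$ options with no conflicts. Their sets are disjoint.

Conversely, let $\mathcal P$ be a family of options whose sets cover each element at most twice. No three of them conflict pairwise, so together they give each vertex at most two labels. Label each vertex independently and uniformly from these, and arbitrarily if there are none. Each option in $\mathcal P$ agrees with the labeling with probability at least $1/4$. The agreeing options lie on distinct satisfied edges. So some labeling satisfies at least $|\mathcal P|/4$ edges, and in the negative case $|\mathcal P|\le q/2$.
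\end{proof}

Closing a facility will correspond to choosing a set, as in the reduction of~\cite{BCM13} for robust $k$-median. Here the distances are arranged so that a closed facility must use \emph{every} element of its set, even when the allowed load is slightly above $2$.

\begin{proof}[Proof of Theorem~\ref{t:np}]
Take an instance from Lemma~\ref{l:pack}, and let $c:=1/m$. Create a facility for each set $v$ and a facility for each element $e$. Collocate four clients with each element facility. For each incidence $e\in v$, create a client $j_{v,e}$, joined to $v$ by an edge of length $c$ and to $e$ by an edge of length $1$. Use the shortest-path metric truncated at $3$. Put
\[
k:=|F|-q,\qquad\delta:=\frac1{2(m+1)b^2}.
\]
Then $\delta<c$. Also $\delta k<q/2$, because $|F|\le(m+1)b^2q$.

Suppose that $q$ sets are disjoint. Close their facilities, and send each of their clients $j_{v,e}$ to $e$. Every other set facility serves its own $m$ clients, and every element facility serves its four collocated clients. This cover has size $k$ and load at most $1$.

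Now suppose that we are in the second case of Lemma~\ref{l:pack}, and consider a cover of load at most $2+\delta<2+c$.

Every element facility $e$ is open. Indeed, the only other facilities at distance less than $2+c$ from $e$ are the at most three sets containing $e$. Each is at distance $1+c$, so it can take at most one of the four clients at $e$.

Let $v$ be a closed set facility. The client $j_{v,e}$ is at distance $1$ from $e$, and at distance $1+2c$ from the other elements of $v$. It is at distance at least $2+c$ from every other open facility. So the $m$ clients of $v$ are served by the $m$ elements of $v$. No element serves two of them, since that would cost at least $2+2c$. Hence every element of $v$ serves exactly one, at a cost of at least $1$.

As all loads are below $3$, each element lies in at most two closed sets. So at most $q/2$ facilities are closed, and the size is at least $k+q/2>(1+\delta)k$.
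\end{proof}

\subsection{Load below $2$ with any size}

\begin{proof}[Proof of Theorem~\ref{t:mmda}]
Take an MMDA instance and a target degree $D\ge1$. We may delete loops, arcs entering sources and arcs leaving sinks. Create
\begin{itemize}
\item for each non-sink $v$, a facility $a_v$, a client $r_v$, and $D$ clients collocated at a point $p_v$;
\item for each non-source $w$, a facility $b_w$.
\end{itemize}
Add edges $p_va_v$ of length $1/D$. Add edges $r_va_v$ and $r_vb_v$ of length $1$, whenever both ends exist. Add an edge $p_vb_w$ of length $1$ for each arc $(v,w)$. Use the shortest-path metric truncated at $2$.

Every edge joins a client location to a facility. The edges $p_va_v$ are disjoint, and no edge joins two of them. So every path with at least three edges has length at least $2$. It follows that the distance from a client to a facility is the length of the edge between them if there is one, and is $2$ otherwise.

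Suppose that arborescences of degree at least $D$ exist, and prune them so that every non-sink has exactly $D$ children. For each non-sink $v$ in them, assign $r_v$ to $a_v$, and send one client from $p_v$ to $b_w$ for each child $w$. For every other non-sink $v$, assign $r_v$ to $b_v$ and the clients at $p_v$ to $a_v$. This cover has load at most $1$.

Conversely, take a cover of load at most $2-\eps$. It assigns clients only along edges, and no facility serves two clients at distance $1$. Call $v$ the parent of $w$ if $b_w$ serves a client from $p_v$. Then $(v,w)$ is an arc. Each vertex has at most one parent, and sources have none. So the descendants of the sources form disjoint arborescences.

Let $v$ be a non-sink in these arborescences. Either $v$ is a source and $b_v$ does not exist, or $b_v$ serves a client of the parent of $v$. In both cases $r_v$ is served by $a_v$. Thus $a_v$ serves at most $(1-\eps)D$ clients from $p_v$. The other clients at $p_v$ go to distinct facilities $b_w$, so $v$ has at least $\eps D$ children.

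Run the assumed algorithm, within its time bound, for every $D$ up to the number of vertices, and keep the best arborescences found. This is a $(1/\eps)$-approximation for MMDA.
\end{proof}

\end{document}
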